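\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$}
\DeclareMathOperator{\Res}{Res}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{Real polynomial osculants near cuspidal plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A generic plane curve has finitely many polynomial curves of degree $n$ meeting it to order $2n$ at a given point. Experiments of Brysiewicz suggested that at most $6$ of the $8$ quartics and at most $15$ of the $25$ quintics can be real. We show that both bounds fail: all $8$ quartics can be real, and so can $19$ quintics. In degree $n$ we obtain more than $14^{n/3}/6$ real curves, exponentially more than the circle has. The proof moves the given curve close to a cuspidal curve and multiplies local counts.
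\end{abstract}

This paper constructs plane curves with many real osculants. An osculant of degree $n$ is a parametrized polynomial curve of degree $n$ which meets a given curve to order $2n$ at a given point. Such curves are the local models for high order approximation in geometric design, beginning with the cubic scheme of de Boor, H\"ollig and Sabin \cite{BHS}. Rababah \cite{Rab} conjectured that a generic real curve has a real osculant in each degree, and H\"ollig and Koch made a related conjecture in \cite{HK}. Existence is proved for $n\leq5$ and for circle-like curves by Jakli\v c, Kozak, Krajnc and \v Zagar in \cite{JKKZ1,JKKZ2}, and for squarefree $n$ by Brysiewicz in \cite{Bry}. Scherer \cite{Sch} showed that there are $8$ complex osculants of degree $4$, and studied how many are real. Brysiewicz found the number $N_n$ of complex osculants in every degree.

We study the opposite extreme: the largest number $M_n$ of real osculants of a generic real curve. On the evidence of a large computer experiment, Brysiewicz observed in Section 5 of \cite{Bry} that there seem to be upper bounds $M_4\leq 6$ and $M_5\leq 15$, although $N_4=8$ and $N_5=25$. These are the numbers of real osculants of a circle, which has fewer than $2^{n-1}$ in any degree $n\geq2$. We prove that
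\[M_4=8\ ,\qquad M_5\geq 19\ ,\qquad\text{and}\qquad M_n>2^{n-1}\text{ for all }n\geq5\ .\]
So neither bound holds, the quartic problem is fully real, and the circle is not extremal in any degree $n\geq4$.

Section \ref{background} fixes notation and recalls the count of complex osculants. In Section \ref{local}, we attach a number $r_p$ to the cusp $(w^p,w^{p+1})$, and state a gluing inequality,
\[M_n\geq 3\prod_i r_{p_i}\qquad\text{whenever}\qquad\sum_i(p_i-1)=n-3\ .\]
The osculants counted here all lie near one cuspidal curve of degree $n-1$, and the factor $3$ comes from its point at infinity. Section \ref{gluing} proves the inequality by writing the equations for an osculant as sums of contour integrals, one for each special point. In degrees $4$ and $5$ we need some further osculants, far from the cuspidal curve, and these are found in Section \ref{further}. The local estimates
\[r_2\geq 2\ ,\qquad r_3\geq5\ ,\qquad r_4\geq 14\]
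are left to Section \ref{last}. They give $M_n>14^{n/3}/6$.

The strategy of finding many real solutions near a degenerate configuration is well known; for example, Ronga, Tognoli and Vust \cite{RTV} use it for conics tangent to five conics. Our inequality is also a real counterpart of a fact about complex curves on K3 surfaces: the multiplicity of a singular rational curve is a product of local contributions, and the cusp $(w^p,w^{p+1})$ contributes the $p$th Catalan number \cite{Bea,FGS}. The proofs below do not use these results.

We do not determine $M_n$ for any $n\geq5$. In particular, we do not know whether all $25$ quintics can be real, or where the growth rate of $M_n$ lies between $14^{1/3}$ and the complex rate $4$. Nor do our results bear on the existence conjecture of Rababah.

\section{Background}\label{background}

\subsection{Osculants}

Let $\mathcal P_n$ be the space of pairs $(x,y)$ of real polynomials of degree at most $n$, with $x(0)=y(0)=0$ and $x'(0)=1$. Each such pair determines unique numbers $c_l$ with
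\[y\equiv c_1x+\dotsb+c_{2n-1}x^{2n-1}\mod t^{2n}\ .\]
This defines a polynomial map $J:\mathcal P_n\longrightarrow \mathbb R^{2n-1}$ between spaces of equal dimension. We call points of the target jets.

\begin{defn} Let $f$ be a real power series with $f(0)=0$, and let $c$ be its jet of order $2n-1$. A {\bf real osculant} of degree $n$ of $f$, or of $c$, is a point of $J^{-1}(c)$. Define $M_n$ as the largest $m$ for which every jet in some nonempty open set has at least $m$ real osculants.
\end{defn}

Write $[t^l]h$ for the coefficient of $t^l$ in $h$. The component $y$ of an osculant is the truncation of $f(x(t))$ to degree $n$. So osculants correspond to solutions $x=t+\dotsb$, of degree at most $n$, of the $n-1$ equations
\begin{equation}\label{E}E_l(x):=[t^l]f(x(t))=0\ ,\qquad n<l<2n\ .\end{equation}
Call an osculant {\bf nondegenerate} if the Jacobian of these equations is invertible there, or equivalently if $J$ is a local diffeomorphism there.

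\begin{remark}\label{curves} Consider the pairs in $\mathcal P_n$ for which $x$ or $y$ has degree less than $n$, or $x/t$ and $y/t$ have a common root. These form a proper algebraic subset, so its image under $J$ is nowhere dense. Any other pair is birational onto its image and has one branch at the origin, so it is determined by its image. The osculants of a generic jet are therefore distinct curves, and they are real $(n,n)$--interpolants in the sense of \cite{Bry}.
\end{remark}

Theorem 1.1 of \cite{Bry} states that a generic complex curve has $N_n$ such interpolants, where $N_n$ is the number of primitive necklaces with $n$ beads of each of two colours. These numbers are determined by
\[\sum_{k\mid n}2kN_k=\binom{2n}{n}\ ,\]
and begin $1,1,3,8,25,75,245,800$. By Remark \ref{curves}, $M_n\leq N_n$.

\begin{remark}\label{linear} A linear change of coordinates in the plane which keeps a given tangent line non-vertical, followed by rescaling $t$, induces local diffeomorphisms of $\mathcal P_n$ and of the space of jets. These commute with $J$, so we may use any such coordinates when studying $J$ locally.
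\end{remark}

\begin{example}[The circle]\label{circle}\upshape The following factorization is standard; see \cite{LM,JKKZ2}. Let $(x,y)$ osculate the circle $x^2+(1+y)^2=1$, and put $P=1+y+ix$. Then $\abs P^2=1+\lambda t^{2n}$ with $\lambda>0$. After rescaling $t$ so that $\lambda=1$, the polynomial $P$ is given by choosing one root of $1+t^{2n}$ from each conjugate pair. From these $2^n$ choices we must discard those with $P'(0)=0$, and then identify $P(t)$ with $P(-t)$. For $n\geq2$ we discard at least $1\pm it^n$, so fewer than $2^{n-1}$ osculants remain. Exactly $4$ choices are discarded for $n=4$, and $2$ for $n=5$, which leaves $6$ and $15$ osculants.
\end{example}

\subsection{Stable osculants}

Call a real osculant {\bf stable} if it is an isolated solution of (\ref{E}) with nonzero local topological degree. Nondegenerate osculants are stable.

\begin{lemma}\label{persist} Let $Z\in\mathcal P_n$, and suppose that $J(Z)$ has $k\geq 0$ stable osculants different from $Z$. Suppose that there are jets $c_\epsilon\to J(Z)$, each with $m$ stable osculants, and that these all converge to $Z$ as $\epsilon\to0$. Then $M_n\geq k+m$.
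\end{lemma}

\pf Surround the $k$ osculants by disjoint closed balls which miss $Z$, and on which the equations (\ref{E}) have nonzero degree. For small $\epsilon$, the equations for $c_\epsilon$ have the same degrees on these balls, and the $m$ other osculants lie outside them. Surround those by $m$ further small balls with nonzero degree. Every jet close enough to $c_\epsilon$ then has an osculant in each of $k+m$ disjoint balls.

\stop

\subsection{A normal form}

We use the versality of the standard unfolding of $\sigma^p$ in the following form; see \cite{Lev}, or Section 8 of \cite{AGV}.

\begin{lemma}\label{normal} Let $F(\sigma,\lambda)$ be holomorphic near $0\in\mathbb C\times\mathbb C^N$, with $F(\sigma,0)=\sigma^p$. There are holomorphic functions $w(\sigma,\lambda)$ and $a_2(\lambda),\dotsc,a_p(\lambda)$, with $w(\sigma,0)=\sigma$ and $a_k(0)=0$, so that
\[F=w^p+a_2w^{p-2}+\dotsb+a_p\ .\]
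\end{lemma}

The Taylor series of $w$ and $a_k$ in $\lambda$ are determined order by order, through division by $\sigma^{p-1}$. In particular they are real when $F$ is real, and a first order variation of $F$ satisfies
\begin{equation}\label{first order}\delta F\equiv\sum_k\delta a_k\,\sigma^{p-k}\mod\sigma^{p-1}\ .\end{equation}

\section{The local counts}\label{local}

For $p\geq2$ and $a=(a_2,\dotsc,a_p)$, let
\[S_a(w):=w\left(1+a_2w^{-2}+\dotsb+a_pw^{-p}\right)^{1/p}\ ,\]
expanded as a Laurent series at $w=\infty$. So $S_a^p=w^p+a_2w^{p-2}+\dotsb+a_p$.

\begin{defn}\label{model} A {\bf model} of order $p$ is a real Laurent polynomial
\[Y(s)=s^{p+1}+\sum_{0<\abs l<p}m_ls^l\ .\]
Its {\bf local equations} are
\begin{equation}\label{pi}\pi_k(a):=[w^{-k}]\,Y(S_a(w))=0\ ,\qquad k=1,\dotsc,p-1\ .\end{equation}
Let $r_p$ be the largest number of nondegenerate real solutions of the local equations, taken over all models of order $p$.
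\end{defn}

The $\pi_k$ are polynomials of bounded degree, so $r_p$ is finite. A solution is a polynomial deformation of the cusp $(w^p,w^{p+1})$ which agrees with the curve $(s^p,Y(s))$ to high order at infinity. Equations of this kind also occur as dispersionless string equations \cite{Kri}. We prove in Lemmas \ref{r23} and \ref{r4} that
\begin{equation}\label{values}r_2\geq2\ ,\qquad r_3\geq 5\ ,\qquad r_4\geq14\ .\end{equation}

\subsection{Real osculants from local counts}

\begin{thm}[Gluing inequality]\label{main} Let $n\geq3$, and let $G$ be a real polynomial of degree $n-3$ with $G(0)=1$. Suppose that its distinct roots $\tau_1,\dotsc,\tau_m$ are all real, with multiplicities $p_1-1,\dotsc,p_m-1$. Let $Z\in\mathcal P_n$ have derivative
\[Z'(t)=G(t)(u+tv)\ ,\]
where $u,v\in\mathbb R^2$ are linearly independent. Then there are jets $c_\epsilon\to J(Z)$ which, for small $\epsilon>0$, have
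\[3\prod_{i=1}^mr_{p_i}\]
nondegenerate real osculants of degree $n$, all converging to $Z$ as $\epsilon\to0$.
\end{thm}

We postpone the proof until Section \ref{gluing}.

\begin{cor}\label{growth} Write $n=3k+j+3$ with $k\geq 0$ and $j\in\{0,1,2\}$, and let $(e_0,e_1,e_2)=(1,2,5)$. Then
\[M_n\geq 3\cdot14^k\,e_j>14^{n/3}/6\ .\]
In particular, $M_n>2^{n-1}$ for all $n\geq6$.
\end{cor}

\pf Choose $G$ with $k$ triple roots and, if $j>0$, one further root of multiplicity $j$. Apply Theorem \ref{main}, Lemma \ref{persist} and (\ref{values}). The second inequality holds because $e_j>\frac79\,14^{j/3}$. Finally, $e_j\geq2^j$, and $3\cdot14^k>4\cdot8^k$ when $k\geq1$, while $2^{n-1}=4\cdot8^k\cdot2^j$.

\stop

\section{How the gluing inequality follows from a residue formula}\label{gluing}

This section proves Theorem \ref{main}. Choose a real $\tau_0\neq0$ which is not a root of $G$. By Remark \ref{linear}, we may assume that $Z=(\xi,\eta)$ with
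\[\xi'=(1-t/\tau_0)G\ ,\qquad \eta'=G\ .\]
So $\xi$ has degree $n-1$ and $\eta$ has degree $n-2$. Let $A$ and $\kappa_\infty$ be their respective leading coefficients. Put
\[p_0=2\ ,\qquad q_0=1\ ,\qquad q_i=p_i+1\ \text{ for }i\geq1\ .\]
The critical points of $\xi$ are $\tau_0,\dotsc,\tau_m$, and $\sum_{i\geq0}(p_i-1)=n-2$.

Choose a holomorphic coordinate $\sigma_i$ centred at $\tau_i$, real on the real axis, so that
\[\xi=\xi(\tau_i)+\Lambda_i\sigma_i^{p_i}\ ,\qquad\Lambda_i\in\mathbb R\setminus0\ .\]
Since $\eta'(\tau_0)\neq0$, we have $\eta=\text{const}+\kappa_0\sigma_0+\dotsb$ with $\kappa_0\neq0$. For $i\geq1$, the function $d\eta/d\xi=(1-t/\tau_0)^{-1}$ has nonzero derivative at $\tau_i$, so
\begin{equation}\label{eta}\eta=\text{const}+\text{const}\cdot\sigma_i^{p_i}+\kappa_i\sigma_i^{p_i+1}+\dotsb\ ,\qquad\kappa_i\neq0\ .\end{equation}

\subsection{Coordinates near the cuspidal curve}

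Let $x=t+\dotsb$ be a polynomial of degree at most $n$, close to $\xi$. We allow complex coefficients. Lemma \ref{normal} gives coordinates $w_i$ on fixed discs around the $\tau_i$, depending holomorphically on $x$, with
\begin{equation}\label{xw}x=\xi(\tau_i)+\Lambda_i\left(w_i^{p_i}+a_{i,2}w_i^{p_i-2}+\dotsb+a_{i,p_i}\right)\ .\end{equation}
Also let $a_\infty:=[t^n]x/A$.

\begin{claim}\label{coordinates} The $n-1$ functions $a_{i,k}$ and $a_\infty$ are local coordinates for $x$ near $\xi$.
\end{claim}

To see this, suppose that their differentials at $\xi$ all vanish on $\delta x$. By (\ref{first order}), $\delta x$ is divisible by $\xi'$. It is also divisible by $t^2$, and has degree less than $n$. As $t^2\xi'$ has degree $n$, we get $\delta x=0$, which proves the claim.

Introduce the scales
\[\epsilon_i:=\epsilon^{1/(p_i+q_i-1)}\ ,\qquad\epsilon_\infty:=\epsilon^{1/3}\ ,\]
and write
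\[a_{i,k}=\epsilon_i^k\alpha_{i,k}\ ,\qquad a_\infty=\epsilon_\infty\alpha_\infty\ .\]
Let $\alpha_i=(\alpha_{i,2},\dotsc,\alpha_{i,p_i})$. From now on, the full collection $\alpha$ of rescaled coordinates ranges over a fixed complex ball, which may be as large as we wish. All estimates are uniform on this ball as $\epsilon\to0$.

\subsection{The perturbed curve}

For each $i\geq1$, fix a model
\[Y_i(s)=s^{p_i+1}+\sum_{0<\abs l<p_i}m_{i,l}s^l\]
whose local equations have $r_{p_i}$ nondegenerate real solutions. Put $Y_0(s)=s$.

\begin{construction}\label{perturb}\upshape Define a real rational function $\eta_\epsilon(t)$ by adding three terms to $\eta$.
\begin{enumerate}
\item Add $-\kappa_\infty\epsilon_\infty^2t^n$.
\item For each $i\geq1$, add the linear combination of negative powers of $t-\tau_i$ whose principal part in the coordinate $\sigma_i$ is $\kappa_i\sum_{l<0}m_{i,l}\epsilon_i^{q_i-l}\sigma_i^l$.
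\item Add a polynomial $R$ of degree at most $n-3$, chosen so that $\eta_\epsilon(0)=0$, and so that the coefficient of $\sigma_i^l$ in $\eta_\epsilon$ is $\kappa_im_{i,l}\epsilon_i^{q_i-l}$ for all $i\geq1$ and $0<l<p_i$.
\end{enumerate}
Let $f_\epsilon:=\eta_\epsilon\circ\xi^{-1}$ near $0$, and let $c_\epsilon$ be its jet.
\end{construction}

The conditions in the last step prescribe $R(0)$ and the remainder of $R'$ modulo $G$, so they determine $R$ uniquely. By (\ref{eta}), the coefficients of all three added terms tend to $0$. Hence $c_\epsilon\to J(Z)$.

To study $f_\epsilon(x(t))$ away from $t=0$, we solve
\[\xi(\varphi(t))=x(t)\]
for $\varphi$. On any fixed compact set avoiding the $\tau_i$, there is a unique solution close to $t$ once $\epsilon$ is small, and $\varphi(0)=0$. By (\ref{xw}), this solution extends towards $\tau_i$ by
\begin{equation}\label{inner}\sigma_i(\varphi)=\epsilon_iS_{\alpha_i}(w_i/\epsilon_i)\ ,\qquad\abs{w_i}\geq C\epsilon_i\ ,\end{equation}
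where $C$ is a large constant.

Near infinity, $\zeta:=(\xi/A)^{1/(n-1)}=t+O(1)$ is a conformal coordinate, and $x/\xi=1+a_\infty t+o(1)$ uniformly for large $\abs t$. For a small constant $\rho>0$, the formula
\[\zeta(\varphi)=\zeta(t)\,(x/\xi)^{1/(n-1)}\]
therefore extends $\varphi$ out to the circle $\abs t=\rho/\epsilon_\infty$. On this circle, with $t=T/\epsilon_\infty$,
\begin{equation}\label{outer}\varphi=\epsilon_\infty^{-1}\left(\Theta+o(1)\right)\ ,\qquad\Theta:=T(1+\alpha_\infty T)^{1/(n-1)}\ .\end{equation}

Let $\Gamma_\infty$ be this outer circle, and let $\Gamma_i$ be the circle $\abs{w_i}=C\epsilon_i$. The function
\[h:=\eta_\epsilon\circ\varphi\]
is holomorphic on the region bounded by these circles, and equals $f_\epsilon(x(t))$ near $0$.

On $\Gamma_i$, Construction \ref{perturb} and (\ref{inner}) give
\begin{equation}\label{hinner}h=H_i(w_i)+\kappa_i\epsilon_i^{q_i}\left(Y_i\big(S_{\alpha_i}(w_i/\epsilon_i)\big)+o(1)\right)\ ,\end{equation}
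where $H_i$ is a polynomial. Here $H_i$ collects the constant term of $\eta_\epsilon$ and, for $i\geq1$, its term in $\sigma_i^{p_i}$; note that $\sigma_i(\varphi)^{p_i}$ is a polynomial in $w_i$. On $\Gamma_\infty$, (\ref{outer}) gives
\begin{equation}\label{houter}h=\kappa_\infty\epsilon_\infty^{2-n}\left(\Theta^{n-2}-\Theta^n+o(1)\right)\ .\end{equation}

\subsection{Separating the equations}

Let $\Psi$ be the $(n-1)$--dimensional space of forms
\[\psi=t^{-2n}Q(t)\,dt\ ,\qquad\deg Q\leq n-2\ .\]
The equations (\ref{E}) for $f_\epsilon$ say that $\Res_0h\psi=0$ for all $\psi\in\Psi$. By the residue theorem,
\begin{equation}\label{residue}\Res_0h\psi=\frac1{2\pi\sqrt{-1}}\left(\oint_{\Gamma_\infty}h\psi-\sum_{i=0}^m\oint_{\Gamma_i}h\psi\right)\ .\end{equation}

Consider the following $n-1$ functionals on $\Psi$: the coefficients of $w_i^{k-1}dw_i$ for $0\leq i\leq m$ and $1\leq k<p_i$, and the coefficient of $t^{-n-2}dt$. Suppose that $x=\xi$ and that they all vanish on $\psi$. Then $Q$ is divisible by $\xi'$ and has degree less than $n-2$, so $\psi=0$. These functionals are therefore independent for all $x$ near $\xi$. Let $\psi_{i,k}$ and $\psi_\infty$ be the dual basis. It depends holomorphically on $x$, and is real when $x$ is real.

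\begin{claim}\label{limit} As $\epsilon\to0$,
\[\epsilon_i^{-q_i-k}\Res_0h\psi_{i,k}\longrightarrow-\kappa_i\pi_{i,k}(\alpha_i)\qquad\text{and}\qquad\epsilon^{-1}\Res_0h\psi_\infty\longrightarrow\kappa_\infty\pi_\infty(\alpha_\infty)\ ,\]
where $\pi_{i,k}(\alpha_i)=[w^{-k}]\,Y_i(S_{\alpha_i}(w))$, and $\pi_\infty=[T^{n+1}](\Theta^{n-2}-\Theta^n)$.
\end{claim}

To prove Claim \ref{limit}, we evaluate each integral in (\ref{residue}). The polynomial $H_i$ in (\ref{hinner}) contributes nothing, because $\psi$ is holomorphic inside $\Gamma_i$. The rest of (\ref{hinner}) gives
\[\frac1{2\pi\sqrt{-1}}\oint_{\Gamma_i}h\,w_i^{k-1}dw_i=\kappa_i\epsilon_i^{q_i+k}\left(\pi_{i,k}+o(1)\right)\ ,\]
while a holomorphic form vanishing to order $p_i-1$ at $w_i=0$ contributes
\[O(\epsilon_i^{p_i+q_i})=o(\epsilon)\ .\]
Similarly, (\ref{houter}) gives
\[\frac1{2\pi\sqrt{-1}}\oint_{\Gamma_\infty}h\,t^{-n-2}dt=\kappa_\infty\epsilon_\infty^3\left(\pi_\infty+o(1)\right)\ ,\]
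while a form which is $O(t^{-n-3})\,dt$ contributes $O(\epsilon_\infty^4)=o(\epsilon)$. So each element of the dual basis gives its own main term, with an additional error $o(\epsilon)$. As $\epsilon_\infty^3=\epsilon$, and $\epsilon_i^{q_i+k}\geq\epsilon$ for $k<p_i$, the claim follows.

The limiting system is a product of separate systems, one for each special point.
\begin{itemize}
\item At $\tau_0$, the equation is $\pi_{0,1}=\alpha_{0,2}/2=0$, with one nondegenerate solution.
\item At $\tau_i$ for $i\geq1$, we have the local equations of $Y_i$, with $r_{p_i}$ nondegenerate real solutions.
\item At infinity, with $\gamma=\frac{n-2}{n-1}$, the equation is
\[\pi_\infty=\binom\gamma3\alpha_\infty^3-\frac n{n-1}\alpha_\infty=0\ .\]
Since $0<\gamma<1$, we have $\binom\gamma3>0$, so there are three simple real roots.
\end{itemize}
Take the ball of parameters large enough to contain all these solutions in its interior. The functions in Claim \ref{limit} are holomorphic in $\alpha$ and converge uniformly, so their derivatives converge too. They are real for real $\alpha$. For small $\epsilon$, each nondegenerate real zero of the limit therefore persists as a nondegenerate real zero.

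These functions differ from the equations (\ref{E}) by an invertible matrix. By Claim \ref{coordinates}, we have found $3\prod_{i\geq 1}r_{p_i}$ distinct nondegenerate real osculants of $c_\epsilon$. They converge to $Z$ because $x\to\xi$ and $c_\epsilon\to J(Z)$. This completes the proof of Theorem \ref{main}.

\stop

\section{Recovering further osculants in degrees four and five}\label{further}

In degrees $4$ and $5$, Corollary \ref{growth} gives exactly the conjectured bounds, $6$ and $15$. To exceed them, we also count osculants of $J(Z)$ other than $Z$.

\begin{thm}\label{quartic} $M_4=8$.
\end{thm}

\pf Take the cuspidal cubic
\[Z=(t+t^2-t^3,\ t^2+2t^3)\ ,\qquad Z'=(1+3t)(1-t,\ 2t)\ .\]
Theorem \ref{main} gives at least $3\cdot2=6$ osculants near $Z$. The jet of $Z$ is
\[f=x^2+x^4-2x^5+7x^6-24x^7\ .\]
Write $x=t+at^2+(B-2)t^3+ct^4$. Then $E_5=2(c+aB-1)$. After substituting $c=1-aB$, we find
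\begin{align*}
E_6&=B^2-2a^2B+6a^2-8a+3\ ,\\
E_7+2aE_6&=4(a-1)^2\big(4a-1-(a+2)B\big)\ .
\end{align*}
For $a\neq1,-2$, the second equation gives $B=(4a-1)/(a+2)$, and the first becomes
\[(a+2)^2E_6=-(a-1)^2(2a^2+2a-13)\ .\]
The simple roots $a=(-1\pm3\sqrt3)/2$ give two nondegenerate real osculants different from $Z$. Lemma \ref{persist} now gives $M_4\geq8$, and $M_4\leq N_4=8$.

\stop

\begin{thm}\label{quintic} $M_5\geq19$.
\end{thm}

\pf Take the quartic with two cusps
\[Z=(t-2t^3,\ t^2-3t^4)\ ,\qquad Z'=(1-6t^2)(1,\ 2t)\ .\]
Theorem \ref{main} gives at least $3\cdot2\cdot2=12$ osculants near $Z$. By Lemma \ref{persist}, it remains to find $7$ stable osculants, other than $Z$, of the jet
\[J(Z)=x^2+x^4+4x^6+24x^8\ .\]
With $x=t+at^2+(B-2)t^3+ct^4+dt^5$, the equations are
\begin{align*}
E_6&=2d+2ac+B^2+6a^2\ ,\\
E_7&=2ad+2Bc+12aB+4a^3\ ,\\
E_8&=2Bd+c^2+12ac+6B^2+12a^2B+36a^2+a^4\ ,\\
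E_9&=2cd+12ad+12Bc+12a^2c+12aB^2+72aB+4a^3B+72a^3\ .
\end{align*}
The curve $Z$ is the solution $a=B=c=d=0$.

One other solution is $(a,B,c,d)=(0,6,0,-18)$. The Jacobian there splits into two blocks,
\[\frac{\partial(E_6,E_8)}{\partial(B,d)}=\begin{pmatrix}12&2\\36&12\end{pmatrix}\ ,\qquad\frac{\partial(E_7,E_9)}{\partial(a,c)}=\begin{pmatrix}36&12\\648&36\end{pmatrix}\ ,\]
so this solution is nondegenerate.

Where $aB\neq0$, use the local coordinates $(\alpha,B,g,d)$ defined by
\[a^2=\alpha B\ ,\qquad c=a(g-6)\ .\]
The equation $E_6=0$ determines $d$, and then $E_7=0$ becomes
\[B=2(1-\alpha)g+10\alpha\ .\]
After these substitutions, $E_9=-2aB\,U$ and $E_8=B\,V$, where
\begin{align*}
U&=g^2+(4\alpha^2+4\alpha-18)g-20\alpha(\alpha+3)\ ,\\
V&=(5\alpha-4)g^2+(12-16\alpha-14\alpha^2-2\alpha^3)g+10\alpha^3+80\alpha^2+60\alpha\ .
\end{align*}
Let
\[\Delta:=11\alpha^3+9\alpha^2-45\alpha+30=(\alpha-1)^2(11\alpha+31)+6\alpha-1\ .\]
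Then
\[V-(5\alpha-4)U=-2\Delta g+10\alpha(11\alpha^2+30\alpha-18)\ .\]
Where $\Delta\neq0$, this determines $g$, and we obtain
\begin{equation}\label{asquared}a^2=\frac{10\alpha^2(12+3\alpha-10\alpha^2)}{\Delta}\ ,\qquad\Delta^2U=-5\alpha\,W(\alpha)\ ,\end{equation}
with
\[W=44\alpha^6+289\alpha^5-666\alpha^4-3786\alpha^3-576\alpha^2+2520\alpha+1080\ .\]
We have
\[W(-3)=-1539\ ,\quad W(-2.9)>1054\ ,\quad W(0)=1080\ ,\quad W(1)=-1095\ .\]
So $W$ has a root of odd multiplicity in each of $(-\infty,-3)$, $(-3,-2.9)$ and $(0,1)$.

For $\alpha\leq-2.9$, both $12+3\alpha-10\alpha^2$ and $\Delta$ are negative. On $(0,1)$ both are positive: for $\Delta$, use its first expression when $\alpha\leq1/6$, and its second when $\alpha\geq1/6$. So (\ref{asquared}) gives $a^2>0$ at all three roots, and each root gives two real solutions with $aB\neq0$.

Near each of these solutions, our eliminations are invertible operations which solve for $d$, $B$ and $g$, and leave the one equation $W(\alpha)=0$. The local degree is therefore $\pm1$. This gives the remaining $6$ stable osculants.

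\stop

\section{Local counts for cusps of multiplicity at most four}\label{last}

It remains to prove (\ref{values}). Each formula for $\pi_k$ below comes from the binomial expansion of $S_a^l=w^l(1+a_2w^{-2}+\dotsb+a_pw^{-p})^{l/p}$. We write $a,b,c$ for $a_2,a_3,a_4$.

\begin{lemma}\label{r23} $r_2\geq2$ and $r_3\geq5$.
\end{lemma}

\pf For $p=2$, take $Y=s^3+s$. Then $\pi_1=\frac38a^2+\frac12a$, which has two simple real roots.

For $p=3$, take $Y=s^4+2s^2+\frac49s^{-2}$. Then
\[\pi_1=\tfrac49\,b(a+3)\ ,\qquad\pi_2=\tfrac2{81}\left(9b^2-2a^3-9a^2+18\right)\ .\]
There are two nondegenerate solutions $(a,b)=(-3,\pm1)$. The cubic $2a^3+9a^2-18$ takes the values $-43$, $9$, $-18$, $34$ at $a=-5,-3,0,2$. So it has three simple real roots, none equal to $-3$. These give three nondegenerate solutions with $b=0$.

\stop

\begin{lemma}\label{r4} $r_4\geq14$.
\end{lemma}

\pf Take $Y=s^5+5s^3+5s^{-1}-\frac5{18}s^{-3}$. Then
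\begin{align*}
\tfrac{128}5\pi_1&=4b^2+8ac-a^3+96c-12a^2+128\ ,\\
\tfrac{128}5\pi_2&=b(8c-3a^2-24a)\ ,\\
\tfrac{128}5\pi_3&=4c^2-3a^2c-3ab^2+\tfrac7{16}a^4-12b^2-24ac+5a^3-32a-\tfrac{64}9\ .
\end{align*}
Substitute $a=4\alpha$, $b=\sqrt{32}\,\beta$ and $c=4\theta+2\alpha^2$. Up to nonzero constants, $\pi_1$, $\pi_2$ and $\pi_3+\alpha\pi_1$ become
\begin{equation}\label{system}\begin{gathered}\beta^2+(\alpha+3)\theta+1\ ,\qquad\beta\big(\theta-\alpha(\alpha+3)\big)\ ,\\ 2\theta^2+\alpha^4+4\alpha^3-4(2\alpha+3)\beta^2-\tfrac29\ .\end{gathered}\end{equation}

First suppose that $\beta=0$. Then $\theta=-1/(\alpha+3)$, and $\alpha$ is a zero of
\[h_0(\alpha):=\alpha^4+4\alpha^3+\frac2{(\alpha+3)^2}-\frac29\ .\]
This function tends to $+\infty$ at $\pm\infty$ and at $-3$, and is negative at $-7/2$ and $-1$. Also $h_0(0)=0$ and $h_0'(0)<0$. So $h_0$ vanishes at $0$, and in each of the intervals
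\[(-\infty,-\tfrac72)\ ,\quad(-\tfrac72,-3)\ ,\quad(-3,-1)\ ,\quad(-1,0)\ ,\quad(0,\infty)\ .\]
Its numerator has degree $6$, so these six zeros are simple.

Now suppose that $\beta\neq0$. Then $\theta=\alpha(\alpha+3)$,
\[\beta^2=q(\alpha):=-1-\alpha(\alpha+3)^2\ ,\]
and $\alpha$ is a zero of
\[h_1(\alpha):=11\alpha^4+76\alpha^3+162\alpha^2+116\alpha+12-\tfrac29\ .\]
Where $q=0$ the two formulas for $\theta$ agree, so $h_1=h_0$ there. The largest root $\alpha_*$ of $q$ lies in $(-\frac18,-\frac19)$, and $q$ is positive on $(-\infty,-\frac{18}5]$ and on $[-2,\alpha_*)$. We have
\[h_1(\alpha_*)=h_0(\alpha_*)>-\tfrac1{128}+\tfrac{81}{338}-\tfrac29>0\ ,\]
and the following values.
\[\begin{array}{c|ccccc}\alpha&-4&-18/5&-2&-3/2&-1\\ \hline h_1(\alpha)+2/9&92&-4.3584&-4&1.6875&-7\end{array}\]
So the quartic $h_1$ has a simple root in each of
\[(-4,-\tfrac{18}5)\ ,\quad(-2,-\tfrac32)\ ,\quad(-\tfrac32,-1)\ ,\quad(-1,\alpha_*)\ ,\]
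and $q>0$ at all four roots. These give eight nondegenerate real solutions of (\ref{system}).

Finally, consider one of the six solutions with $\beta=0$. The second factor of the middle equation in (\ref{system}) equals $q(\alpha)/(\alpha+3)$ there. If it vanished, then $\alpha$ would be a root of $h_1$ with $q(\alpha)=0$, and there is no such root. So these six solutions are also nondegenerate, and we have $14$ in total.

\stop

\end{document}
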